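\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\title[Higher integrability in optimal transport]{Higher integrability up to the singular set in optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J96, 49Q22, 35B65}
\keywords{Optimal transport, Monge-Amp\`ere equation, nonconvex domains, Sobolev regularity}

\begin{document}

\begin{abstract}
We consider quadratic optimal transport from a bounded open set in $\R^n$ onto a nonconvex, piecewise $C^{1,1}$ target, with measurable densities bounded away from zero and infinity. We prove that the derivative of the optimal map belongs to $L^{1+\eps}$ up to the singular set. The estimate is local in an arbitrary source and global in a convex source.
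\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

Fix $n\ge2$ and two bounded open sets $\Omega,\Omega^*\subset\R^n$. Let $f$ and $g$ be probability densities which vanish outside $\Omega$ and $\Omega^*$ respectively, and satisfy
\begin{equation}\label{densities}
0<\lambda\le f\le\Lambda\ \text{ in }\Omega,\qquad \lambda\le g\le\Lambda\ \text{ in }\Omega^*.
\end{equation}
Brenier~\cite{B91} showed that the optimal map from $f\,dx$ to $g\,dy$ for the quadratic cost has the form $T=Du$, where $u$ is convex and
\begin{equation}\label{transport}
(Du)_\#(f\,dx)=g\,dy.
\end{equation}
Since $\Omega^*$ is bounded, we may take $u$ convex and Lipschitz on all of $\R^n$. We write $\nabla^2u$ for its pointwise Hessian, which exists almost everywhere and is the density of the absolutely continuous part of $D^2u$. Convexity gives $\nabla^2u\in L^1(\Omega)$. We ask whether the equation gives a better exponent.

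For a convex target, $u$ is a strictly convex Alexandrov solution of a Monge-Amp\`ere equation by Caffarelli~\cite{C92}. De Philippis and Figalli~\cite{DPF13} proved that such solutions are in $W^{2,1}_{\mathrm{loc}}$. De Philippis, Figalli and Savin~\cite{DFS13} and Schmidt~\cite{S13} improved this to $W^{2,1+\eps}_{\mathrm{loc}}$, and Savin and Yu~\cite{SY} obtained the global estimate for two convex domains.

For a nonconvex target, $T$ may jump. Figalli~\cite{F10} and Figalli and Kim~\cite{FK10} showed that $u$ is still a strictly convex Alexandrov solution outside a relatively closed null set $\Sigma\subset\Omega$, the \emph{singular set}. Thus $u\in W^{2,1+\eps}_{\mathrm{loc}}(\Omega\setminus\Sigma)$; see Chen and Figalli~\cite{CF17} for continuous densities and general costs. For smooth data, Chen, Li, Li, Liu and Wu~\cite{CLLLW} recently proved that $\dim_{\mathrm H}\Sigma\le n-1$. These results do not estimate the size of $\nabla^2u$ near $\Sigma$.

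More is known in special geometries, such as small perturbations of convex domains~\cite{CLW} and targets with two convex components~\cite{CL}. Mooney and Rakshit~\cite{MR} began the study of Sobolev estimates for planar maps from a nonconvex domain onto a convex one. They treated constant densities and uniformly convex holes, and Hu and Li~\cite{HL} treated nonconvex polygons. A $2\times2$ matrix and its cofactor matrix have the same norm, so these two results also bound the derivative of the inverse map. This is particular to the plane. To our knowledge, no exponent larger than one was known near $\Sigma$ for a general smooth target, even with constant densities and a ball as the source.

We call $\Omega^*$ \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item[(A1)] There are $\vartheta\in(0,1)$ and $r_0>0$ such that every $y\in\Omega^*$ admits a unit vector $\nu$ with $B_{\vartheta t}(y+t\nu)\subset\Omega^*$ for $0<t\le r_0$.
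\item[(A2)] The boundary $\partial\Omega^*$ is contained in finitely many rotated graphs of $C^{1,1}$ functions on $\R^{n-1}$.
\end{itemize}
Condition (A1) is the interior cone condition. All bounded $C^{1,1}$ domains are admissible with $\vartheta=1/2$. Lipschitz polyhedra and finite unions of admissible sets are also admissible.

\begin{theorem}\label{main}
Let $n\ge2$, let $\Omega^*$ be admissible, and let $f,g$ be measurable densities satisfying \eqref{densities}. There is $\eps=\eps(n,\lambda/\Lambda,\vartheta)>0$ such that the potential in \eqref{transport} satisfies
\[
\nabla^2u\in L^{1+\eps}_{\mathrm{loc}}(\Omega).
\]
If $\Omega$ is convex, then $\nabla^2u\in L^{1+\eps}(\Omega)$.
\end{theorem}

In other words, $T\in W^{1,1+\eps}(\Omega_0\setminus\Sigma)$ for every open $\Omega_0\Subset\Omega$, and one can take $\Omega_0=\Omega$ when $\Omega$ is convex.

We do not determine the best $\eps$. It must depend on $\lambda/\Lambda$, by the examples of Wang~\cite{W95}. Some hypothesis on the target is also necessary. For $n\ge3$ and any $\eps>0$, Mooney~\cite[Sections~4 and~5]{Mo15} constructed a solution of $\det D^2u=1$ in $W^{2,1}_{\mathrm{loc}}\setminus W^{2,1+\eps}_{\mathrm{loc}}$. Its gradient maps the regular part of a ball diffeomorphically onto a bounded open set, so it is an optimal map between constant densities.

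For a bounded convex open set $U$, let
\begin{equation}\label{dual}
v_U(y)=\max_{x\in\overline U}\{x\cdot y-u(x)\},\qquad y\in\R^n.
\end{equation}
We denote the Monge-Amp\`ere measure of a convex function $v$ by $\mu_v$. Theorem~\ref{main} is derived from the following criterion.

\begin{proposition}\label{criterion}
Let $U\subset\Omega$ be convex and open, and suppose $v=v_U\in C^1(\R^n)$. Let $G$ be a bounded open set such that
\begin{equation}\label{equation}
\frac\lambda\Lambda\mathbf1_G\,dy\le\mu_v\le\frac\Lambda\lambda\mathbf1_G\,dy\qquad\text{in }\R^n.
\end{equation}
Assume that, for some $C_0>0$ and $\beta\in(0,1]$,
\begin{equation}\label{layer}
\bigl|\{y+Dv(y):\dist(y,\partial G)\le\delta\}\bigr|\le C_0\delta^\beta\qquad(0<\delta<1).
\end{equation}
Then $\nabla^2u\in L^{1+\eps}(U)$ for some $\eps=\eps(n,\lambda/\Lambda,\beta)>0$.
\end{proposition}

Let us describe the argument. Cover $G$ by sections of $v$ which are nearly maximal in $G$. On a section of height $h$ and diameter $a$, the interior theory bounds the contribution to $\int|\nabla^2u|^{1+\eps}$ by $Ch^{-\eps}h^{n/2-1}a^2$. It therefore suffices to prove
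\[
\sum_jh^{n/2-1}a_j^2\le Ch^{c}
\]
for a disjoint family of such sections of height $h$. Short sections lie close to $\partial G$ and are controlled by \eqref{layer}.

The difficulty comes from long sections, on which $u$ is regular but resembles a function with a gradient jump. The measure $\mu_v$ need not be doubling, so the usual strict convexity estimate is not available. We instead restrict $u$ to a line and take the Legendre transform $\psi$ of this restriction. For most lines, the sections of $v$ lying over chords of $\psi$ see $G$ as a cylinder, up to a small error. This reduces the equation to an inequality between intervals, in which the base of the cylinder is an arbitrary subset of $\R$. An iteration then gives a power modulus of convexity for $\psi$. Long sections can thus meet only a small set of lines.

Section~\ref{preliminaries} collects the known results that we use. In Section~\ref{convexity} we deduce from (A1) that $Dv_U$ is H\"older continuous, and in Section~\ref{graph} we combine this with (A2) to obtain \eqref{layer}. Section~\ref{lines} contains the one-dimensional estimates. Section~\ref{summation} proves Proposition~\ref{criterion} and Theorem~\ref{main}.

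\section{Preliminaries}\label{preliminaries}

A constant is \emph{universal} if it depends only on $n$ and $\lambda/\Lambda$.

The set $\partial v_U(y)\subset\overline U$ consists of the maximizers in \eqref{dual}. If $x\in\overline U$ and $y\in\partial u(x)$, then $x\in\partial v_U(y)$. The converse holds for $x\in U$. The Legendre transform of $v_U$ equals $u$ on $\overline U$ and $+\infty$ elsewhere.

Let $\widehat\Omega$ be the convex hull of $\Omega$. Then $Dv_{\widehat\Omega}$ transports $g\,dy$ to $f\,dx$. By the Jacobian equation of McCann~\cite[Theorem~4.4]{Mc97},
\begin{equation}\label{jacobian}
\begin{gathered}
Du(x)\in\Omega^*\quad\text{and}\quad\det\nabla^2u(x)\ge\lambda/\Lambda\qquad\text{for a.e. }x\in\Omega,\\
\det\nabla^2v_{\widehat\Omega}(y)\ge\lambda/\Lambda\qquad\text{for a.e. }y\in\Omega^*.
\end{gathered}
\end{equation}

We use Minty's parametrization of the graph of a subdifferential~\cite{AA99,M65}. If $w$ is convex on $\R^n$, every $z\in\R^n$ can be written uniquely as
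\begin{equation}\label{minty}
z=p+q,\qquad q\in\partial w(p),
\end{equation}
and $p,q$ are $1$-Lipschitz functions of $z$.

We also use Jensen's lemma~\cite{J88} in the following form. Let $\Psi$ be Lipschitz and semiconvex on a convex body $\mathcal D$, with $\max_{\mathcal D}\Psi>\max_{\partial\mathcal D}\Psi$. For every $q_0>0$, the interior points at which $\Psi$ is twice differentiable, $|D\Psi|\le q_0$ and $\nabla^2\Psi\le0$ form a set of positive measure.

Let $S\subset\R^n$ be a bounded convex open set. Let $S'$ be its dilation by the factor $3/4$ about its barycenter. If $w\in C(\overline S)$ is convex and vanishes on $\partial S$, the Alexandrov estimate and the interior gradient bound give~\cite[Chapter~2]{F17}
\begin{equation}\label{alexandrov}
c_n|S|\,\mu_w(S')\le\max_{\overline S}|w|^n\le C_n|S|\,\mu_w(S).
\end{equation}
If the projection of $S$ onto the $y_n$-axis has length $b$, comparison with two cones gives
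\begin{equation}\label{slicearea}
\mathcal H^{n-1}(S\cap\{y_n=s\})\le n|S|/b\qquad(s\in\R).
\end{equation}

Finally, suppose that $v=v_U\in C^1(\R^n)$ satisfies \eqref{equation}. Its sections are
\[
S_h(y)=\{\bar y:v(\bar y)<v(y)+Dv(y)\cdot(\bar y-y)+h\}.
\]
By convexity,
\begin{equation}\label{dilation}
t\,(S_h(y)-y)\subset S_{th}(y)-y\qquad(0<t\le1).
\end{equation}
The map $Dv$ transports $\mu_v$ to Lebesgue measure on the convex set $U$. By Caffarelli's theorem~\cite{C92}, see also \cite[Section~4.6]{F17}, the tangent plane of $v$ at any $y\in G$ touches the graph only at $y$. The next lemma summarizes the interior theory.

\begin{lemma}\label{interior}
There are universal $\sigma\in(0,1/2)$ and $\eps_0,c,C>0$ such that the following holds whenever $S_h(y)\subset G$.
\begin{itemize}
\item[(i)] We have $ch^{n/2}\le|S_h(y)|\le Ch^{n/2}$. There is an ellipsoid $E$ centered at the origin with
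\[
y+E\subset S_h(y)\subset y+CE\quad\text{and}\quad S_{\sigma h}(y)\subset y+\tfrac12E.
\]
\item[(ii)] If $S_h(\bar y)\subset G$ and $S_{\sigma^2h}(y)\cap S_{\sigma^2h}(\bar y)\ne\varnothing$, then $\bar y\in S_{\sigma h}(y)$.
\item[(iii)] If $a=\diam S_h(y)$ and $0\le\eps\le\eps_0$, then
\[
\int_{Dv(S_{\sigma h}(y))}|\nabla^2u|^{1+\eps}\,dx\le Ch^{n/2}(a^2/h)^{1+\eps}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are due to Caffarelli~\cite{C91} and Caffarelli and Guti\'errez~\cite{CG96}; see \cite[Section~2]{DFS13} and \cite[Chapter~4]{F17}. For (iii), write $E=LB_1$ and set
\[
\tilde v(Y)=h^{-1}\bigl(v(y+LY)-v(y)-Dv(y)\cdot LY\bigr).
\]
On $\{\tilde v<1/2\}$ this function has universal moduli of strict convexity and of continuity of its gradient~\cite{C91}. Hence, in a universal ball $B_c$, its Legendre transform $\tilde u$ has a universal modulus of strict convexity and a Monge-Amp\`ere density between two universal positive constants. By \cite[Theorem~1.1]{DFS13}, $\|\tilde u\|_{W^{2,1+\eps_0}(B_{c/2})}\le C$. For small $\sigma$ we have $D\tilde v(\{\tilde v<\sigma\})\subset B_{c/2}$. Under the change of variables $x=Dv(y)+hL^{-\mathsf T}X$,
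\[
\nabla^2u(x)=h^{-1}L\,\nabla^2\tilde u(X)L^{\mathsf T}.
\]
Since $\|L\|\le a$ and $|\det L|\ge ch^{n/2}$, part (iii) follows.
\end{proof}

\section{Strict convexity}\label{convexity}

In this section the only assumption on the target is (A1). Without such an assumption $u$ need not be strictly convex~\cite[Remark~1.3]{FJ}. For a convex domain with convex holes, H\"older estimates for the dual map were obtained by Andriyanova and Chen~\cite{AC16}. Write
\[
\Delta(x,\xi)=u(x+\xi)+u(x-\xi)-2u(x).
\]

\subsection{Enlarging a flat segment}

We show that a segment on which $u$ is almost affine produces a longer one. The proof applies a maximum principle to difference quotients, as in Caffarelli's contraction theorem~\cite{C00}. The lengths of the increments are allowed to vary, and this absorbs the oscillation of the densities.

\begin{lemma}\label{enlarge}
For every $R\ge2$ there is $K=K(R,n,\lambda/\Lambda,\vartheta)\ge2$ with the following property. Let $x_0\in\Omega$ and $|\xi|=d>0$, with $x_0\pm\xi$ in the closure of $\widehat\Omega$. Assume that $\Omega$ is convex or that $B_d(x_0)\subset\Omega$. If
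\[
\Delta(x_0,\xi)\le h\quad\text{and}\quad0<h\le r_0d/K,
\]
then there is $\xi'$ such that $|\xi'|=Rd$, the point $x_0+2\xi'$ lies in the closure of $\widehat\Omega$, and
\[
\Delta(x_0+\xi',\xi')\le Kh.
\]
\end{lemma}

\begin{proof}
Let $v=v_{\widehat\Omega}$ and $l_\pm(y)=(x_0\pm\xi)\cdot y-u(x_0\pm\xi)$, so that $l_\pm\le v$. Put
\[
V=v-\tfrac12(l_++l_-)\quad\text{and}\quad P=\tfrac12(l_+-l_-).
\]
Then $|P|\le V$, $DP=\xi$ and $\min V=\Delta(x_0,\xi)/2\le h/2$. Since $x_0$ is an interior point of $\widehat\Omega$, the sublevel sets of $V$ are compact.

Fix a sufficiently fine net $\omega_1,\dots,\omega_m$ of the unit sphere. There is $c_1>0$ such that, for each unit vector $\nu$, some index $j$ satisfies
\begin{equation}\label{net}
|\omega_j-\nu|\le\vartheta/2\quad\text{and}\quad|\omega_j\cdot\xi|\ge c_1d.
\end{equation}
Here $m$ and $c_1$ depend only on $n,\vartheta$. Let $\theta=1/(50mR)$. A number $\tau\in(0,1/100)$ will be chosen at the end. Fix an integer $N>12/\tau$ and set
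\[
t_0=h/d,\qquad t_1=2^{N+1}t_0,\qquad K=(2R+2)2^{N+1}.
\]
Note that $t_1\le r_0$.

\smallskip\noindent\emph{Step 1. Fast growth.}
Suppose that there are $0<t\le t_1$ and $y,\bar y$ with
\[
|\bar y-y|\le t,\qquad V(y)\le dt,\qquad V(\bar y)>(2R+1)dt.
\]
Take $\bar x\in\partial v(\bar y)$ and let $\bar d=|\bar x-x_0|$. Since $\bar x-x_0\in\partial V(\bar y)$, we have $\bar d>2Rd$. The convex function $\chi(x)=u(x)-x\cdot y+v(y)$ is nonnegative on the closure of $\widehat\Omega$, and
\[
\chi(x_0)\le V(y)\le dt,\qquad\chi(\bar x)=V(y)-V(\bar y)+(\bar x-x_0)\cdot(\bar y-y)\le\bar dt.
\]
Let $\xi'=Rd(\bar x-x_0)/\bar d$. By convexity, $\chi(x_0+2\xi')\le(2R+1)dt$. Hence
\[
\Delta(x_0+\xi',\xi')\le\chi(x_0)+\chi(x_0+2\xi')\le(2R+2)dt_1=Kh,
\]
as required. It remains to derive a contradiction from the opposite assumption:
\begin{equation}\label{slow}
0<t\le t_1\ \text{ and }\ V(y)\le dt\quad\Longrightarrow\quad V\le(2R+1)dt\ \text{ on }\overline{B_t(y)}.
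\end{equation}

\smallskip\noindent\emph{Step 2. Choice of scale.}
For $t_0\le t\le t_1$ define
\[
k(t)=\max_{V(y)\le dt}\Bigl\{\theta\sum_{j=1}^m\frac{V(y+t\omega_j)-V(y)}t-\frac{V(y)}t\Bigr\}.
\]
This function is nondecreasing because $V$ is convex and nonnegative. By \eqref{slow}, $-2d\le k\le d$. We can therefore fix $t=2^it_0$, with $0\le i<N$, such that
\begin{equation}\label{pigeonhole}
k(2t)-k(t)\le3d/N<\tau d/4.
\end{equation}
On $\mathcal D=\{V\le dt\}\times[t/2,2t]^m$ consider
\[
\Psi(y,a)=\sum_j\frac\theta{a_j}V(y+a_j\omega_j)-\Bigl(\frac1t+\sum_j\frac\theta{a_j}\Bigr)V(y)+\frac{P(y)^2}{4dt^2}-\frac{\tau d}{t^2}\sum_j(a_j-t)^2.
\]
Taking all $a_j=t$ shows that $\max\Psi\ge k(t)$. On the other hand, $P^2\le dt\,V$ on $\mathcal D$, so monotonicity of difference quotients gives
\[
\Psi(y,a)\le k(2t)-\frac{V(y)}{4t}-\frac{\tau d}{t^2}\sum_j(a_j-t)^2.
\]
On $\partial\mathcal D$ the right side is at most $k(2t)-\tau d/4$. By \eqref{pigeonhole}, $\max_{\mathcal D}\Psi>\max_{\partial\mathcal D}\Psi$.

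\smallskip\noindent\emph{Step 3. Second derivatives.}
Let $V_\delta(y)=\min_{\hat y}\{V(\hat y)+|y-\hat y|^2/(2\delta)\}$ be the Moreau envelope~\cite{M65}. It is convex and $C^{1,1}$, and it converges uniformly to $V$ as $\delta\downarrow0$. Define $\Psi_\delta$ by replacing $V(y)$ with $V_\delta(y)$ in the second term of $\Psi$, and adding $\delta|y|^2$. Fix $\delta$ so small that $\max_{\mathcal D}\Psi_\delta>\max_{\partial\mathcal D}\Psi_\delta$, that $2\delta|y|\le\tau d/t$ on $\mathcal D$, and that $\delta\diam\Omega<\vartheta t/4$.

The function $\Psi_\delta$ is semiconvex. By Jensen's lemma,
\begin{equation}\label{contact}
|D\Psi_\delta|\le\tau d/t\quad\text{and}\quad\nabla^2\Psi_\delta\le0
\end{equation}
on a subset of $\mathcal D$ of positive measure. We show that this is impossible at almost every point $(y,a)$. We may assume that the matrices
\[
M_0=\nabla^2V_\delta(y)\quad\text{and}\quad M_j=\nabla^2v(y_j),\qquad y_j=y+a_j\omega_j,
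\]
exist, and by \eqref{jacobian} that $\det M_j\ge\lambda/\Lambda$ whenever $y_j\in\Omega^*$.

The coefficient $1/t+\sum_j\theta/a_j$ lies between $1/t$ and $2/t$. Thus the second derivatives in $y$ give
\[
\frac\theta{2t}\sum_jM_j+\frac{\xi\otimes\xi}{2dt^2}+2\delta I\le\frac2tM_0.
\]
In particular,
\begin{equation}\label{matrices}
M_0>0,\qquad M_j\le\frac4\theta M_0,\qquad M_0\ge\frac{\xi\otimes\xi}{4dt}.
\end{equation}
For the derivatives in $a_j$, put $F(r)=(V(y+r\omega_j)-V_\delta(y))/r$. By \eqref{contact}, $\theta|F'(a_j)|\le3\tau d/t$ and $\theta F''(a_j)\le2\tau d/t^2$. Therefore
\begin{equation}\label{radial}
M_j\omega_j\cdot\omega_j=a_jF''(a_j)+2F'(a_j)\le\frac{10\tau d}{\theta t}.
\end{equation}

\smallskip\noindent\emph{Step 4. The equation.}
Set $x=x_0+DV_\delta(y)$ and $\hat y=y-\delta DV_\delta(y)$, so that $x\in\partial v(\hat y)$. The map $y\mapsto x$ is Lipschitz, and its Jacobian $\det M_0$ is positive at the points under consideration. By the area formula, we may assume that $x$ avoids any prescribed null set.

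We claim that $x\in\Omega$. If $\Omega$ is convex, this follows from $x\in\overline\Omega$ and $|\partial\Omega|=0$. Otherwise, apply \eqref{slow} with $3t$ in place of $t$ to get $|DV(y_j)|\le9Rd$. The first derivatives in $y$ then give
\[
|x-x_0|=|DV_\delta(y)|\le18\theta mRd+\tfrac12d+2\tau d<d,
\]
and the claim follows.

We may now assume that $u$ is twice differentiable at $x$ and that \eqref{jacobian} holds there. Then $\hat y=Du(x)\in\Omega^*$. Differentiating the relation $y-\delta(x-x_0)\in\partial u(x)$ gives $(\nabla^2u(x)+\delta I)M_0=I$. Hence $\det M_0\le\Lambda/\lambda$.

Let $\nu$ be the vector given by (A1) at $\hat y$, and choose $j$ as in \eqref{net}. Since $|y-\hat y|<\vartheta t/4\le\vartheta a_j/2$ and $a_j\le r_0$, we have $y_j\in\Omega^*$. Thus $\det M_j\ge\lambda/\Lambda$. By \eqref{net}, \eqref{matrices} and \eqref{radial}, all eigenvalues of $M_0^{-1/2}M_jM_0^{-1/2}$ are at most $4/\theta$, and the smallest is at most $40\tau/(c_1^2\theta)$. Consequently
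\[
\Bigl(\frac\lambda\Lambda\Bigr)^2\le\frac{\det M_j}{\det M_0}\le\Bigl(\frac4\theta\Bigr)^{n-1}\frac{40\tau}{c_1^2\theta}.
\]
This is false when $\tau$ is small in terms of $R,n,\lambda/\Lambda,\vartheta$.
\end{proof}

\subsection{The dual potential}

\begin{proposition}\label{holder}
There is $\alpha=\alpha(n,\lambda/\Lambda,\vartheta)\in(0,1]$ such that $v_U$ is differentiable and $Dv_U\in C^{0,\alpha}(\R^n)$ in each of the following cases:
\begin{itemize}
\item[(i)] $\Omega$ is convex and $U=\Omega$;
\item[(ii)] $U=B_\rho(z)$ and $B_{5\rho}(z)\subset\Omega$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $K$ be the constant of Lemma~\ref{enlarge} for $R=2$, and put $q=1+\log_2K$. We claim that
\begin{equation}\label{power}
\Delta(x,\xi)\ge c|\xi|^q\qquad\text{whenever }x\pm\xi\in\overline U,
\end{equation}
where $c>0$ is independent of $x,\xi$. By continuity we may take $x\in U$ and $d=|\xi|>0$. Let $h>\Delta(x,\xi)$. As long as its smallness condition holds, Lemma~\ref{enlarge} with $R=2$ produces pairs $(x_k,\xi_k)$, starting from $(x,\xi)$, with
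\[
|\xi_k|=2^kd,\qquad|x_k-x|\le2^{k+1}d,\qquad\Delta(x_k,\xi_k)\le K^kh.
\]

In case (i), $x_{k+1}$ is the midpoint of $x_k\in\Omega$ and a point of $\overline\Omega$, so it lies in $\Omega$. The construction must stop while $2^kd\le\diam\Omega$.

In case (ii), $B_{2^kd}(x_k)\subset\Omega$ as long as $2^kd\le\rho$. If the construction reaches the last such $k$, then $2^kd>\rho/2$. The conclusion of Lemma~\ref{enlarge} with $R=2\diam\Omega/\rho$ is then impossible, so its smallness condition fails.

In both cases $K^kh\ge c2^kd$ for some $k$ with $2^kd\le\diam\Omega$. This gives $h\ge cd^q$ and proves \eqref{power}.

Now let $x-\xi\in\partial v_U(y)$ and $x+\xi\in\partial v_U(\bar y)$. Comparing these two maximizers in \eqref{dual} with $x$ gives $\Delta(x,\xi)\le(\bar y-y)\cdot\xi$. By \eqref{power}, $|\xi|\le C|\bar y-y|^{\alpha}$ with $\alpha=1/(q-1)$.
\end{proof}

\section{The graph near the target boundary}\label{graph}

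The volume in \eqref{layer} is the Monge-Amp\`ere mass of $v+|\cdot|^2/2$ near $\partial G$. Adding a quadratic in this way is a device used by Mooney~\cite{Mo15}. We estimate this mass first near a hypersurface, and then near the additional boundary created by localization.

\subsection{Hypersurfaces}

\begin{lemma}\label{hypersurface}
Let $v$ be convex, with $Dv\in C^{0,\alpha}(\R^n)$. Let $\Gamma$ be the graph of a $C^{1,1}$ function $\varphi$ over a closed ball in $\R^{n-1}$. Then
\[
\bigl|\{y+Dv(y):\dist(y,\Gamma)\le\delta\}\bigr|\le C\delta^{\alpha^2}\qquad(0<\delta<1).
\]
\end{lemma}

\begin{proof}
Write $y(t)=(t,\varphi(t))$ and $z(t)=y(t)+Dv(y(t))=(z'(t),z_n(t))$. The function $W=v+|\cdot|^2/2$ is convex and $z(t)=DW(y(t))$ is bounded. Hence
\[
W(y(\bar t))\ge W(y(t))+\bigl(z'(t)+z_n(t)D\varphi(t)\bigr)\cdot(\bar t-t)-C|\bar t-t|^2.
\]
Add the same inequality with $t$ and $\bar t$ exchanged. For large $M$, the bounded map
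\[
\zeta(t)=z'(t)+z_n(t)D\varphi(t)+Mt
\]
then satisfies $|\zeta(t)-\zeta(\bar t)|\ge|t-\bar t|$.

Given $0<r<1$, cover the range of $\zeta$ by $Cr^{1-n}$ sets of diameter $r$. On the preimage of one of them, $t$ varies by at most $r$, and so $z_n$ varies by at most $Cr^\alpha$. Since $z'=\zeta-z_nD\varphi-Mt$, the corresponding points $z(t)$ lie within distance $Cr$ of a segment of length $Cr^\alpha$. Thus the $r$-neighborhood of the range of $z$ has volume at most
\[
Cr^{1-n}\cdot r^{n-1}r^\alpha=Cr^\alpha.
\]
If $\dist(y,\Gamma)\le\delta$, then $y+Dv(y)$ lies in this neighborhood with $r=C\delta^\alpha$. This proves the estimate for small $\delta$, which suffices.
\end{proof}

\subsection{Localization}

\begin{proposition}\label{localization}
Let $\Omega^*$ be admissible and let $\alpha$ be as in Proposition~\ref{holder}. Every point of $\Omega$ is the center of a ball $U$ which satisfies the hypotheses of Proposition~\ref{criterion} with $\beta=\alpha^2$. If $\Omega$ is convex, so does $U=\Omega$.
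\end{proposition}

\begin{proof}
Let $U$ be as in Proposition~\ref{holder} and $v=v_U$. Since $|\partial U|=0$, for every Borel set $E$ we have
\begin{equation}\label{mass}
\mu_v(E)=|\{x\in U:Du(x)\in E\}|.
\end{equation}
If $U=\Omega$, take $G=\Omega^*$. Then \eqref{equation} follows from \eqref{densities}, \eqref{transport} and \eqref{mass}, while \eqref{layer} follows from (A2) and Lemma~\ref{hypersurface}.

In general, let $B_{10r}(x_0)\subset\Omega$. The function
\[
m(\rho)=|\{x+y:x\in B_\rho(x_0),\ y\in\partial u(x)\}|
\]
is finite and nondecreasing. Choose $\rho\in(r,2r)$ at which it is differentiable, and set
\[
U=B_\rho(x_0)\quad\text{and}\quad G=\{y\in\Omega^*:Dv(y)\in U\}.
\]
The set $G$ is open, and $Du(x)\in G$ for almost every $x\in U$. If $x\in\Omega\setminus U$ and $y=Du(x)\in G$, then $\partial v_{\widehat\Omega}(y)$ contains the two distinct points $x$ and $Dv(y)$. Such $y$ form a null set, and by \eqref{transport} so do such $x$. Hence $Du$ transports $f\mathbf1_U\,dx$ to $g\mathbf1_G\,dy$, and \eqref{mass} gives \eqref{equation}.

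Next, $\partial G\subset\partial\Omega^*\cup Y$, where $Y=\{y\in\overline G:Dv(y)\in\partial U\}$. The points near $\partial\Omega^*$ are covered by Lemma~\ref{hypersurface}. For $y\in Y$, continuity gives $y\in\partial u(Dv(y))$. If $|\bar y-y|\le\delta$, then $\bar y+Dv(\bar y)$ is within $C\delta^\alpha$ of $Dv(y)+y$. By \eqref{minty} applied to $u$, it equals $p+q$ with $q\in\partial u(p)$ and $\dist(p,\partial U)<C\delta^\alpha$. For small $\delta$, the set of these points has volume at most
\[
m(\rho+C\delta^\alpha)-m(\rho-C\delta^\alpha)\le C\delta^\alpha.
\]
This proves \eqref{layer}.
\end{proof}

\section{Estimates along lines}\label{lines}

From now on $U,G,v$ are as in Proposition~\ref{criterion}. Fix $R\ge1$ such that $G\subset B_R$ and $u$ is $R$-Lipschitz. Unless they are called universal, constants may also depend on $U,R,C_0,\beta$.

Write $x=(x',x_n)$, $y=(y',y_n)$ and $Dv=(D'v,v_n)$. Let $U'\subset\R^{n-1}$ be the projection of $U$, and define
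\[
\Phi(y)=(D'v(y),y_n).
\]
By \eqref{minty}, $\Phi(y)$ is a Lipschitz function of $y+Dv(y)$. Thus \eqref{layer} implies
\begin{equation}\label{philayer}
|\Phi(\{\dist(\cdot,\partial G)\le\delta\})|\le C\delta^\beta.
\end{equation}

For $x'\in U'$ and $s\in\R$ put
\[
w(y)=v(y)-x'\cdot y'\quad\text{and}\quad\psi(s)=\psi_{x'}(s)=\min_{y'}w(y',s).
\]
Since $U'$ is open, $w(y',s)\to\infty$ as $|y'|\to\infty$, locally uniformly in $s$. The function $\psi$ is convex and its Legendre transform is $v^*(x',\cdot)$. Hence
\begin{equation}\label{lineformula}
\psi(s)=\max\{ts-u(x',t):(x',t)\in\overline U\}.
\end{equation}

Fix a small height $H>0$ and consider the compact convex slices
\[
K_s=\{(y',s):w(y',s)\le\psi(s)+H\}.
\]
They determine two disjoint Borel subsets of $[-R,R]$, depending on $x'$ and $H$:
\[
A=\{s:K_s\subset G\}\quad\text{and}\quad B=\{s:K_s\cap\partial G\ne\varnothing\}.
\]
Since $K_s$ is connected, it is disjoint from $G$ when $s\notin A\cup B$.

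\subsection{Exceptional lines}

\begin{lemma}\label{exceptional}
For small $H$ there is a set $X_H\subset\overline{U'}$, with $|X_H|\le CH^{\beta/8}$, such that every $x'\in\overline{U'}\setminus X_H$ satisfies
\[
\dist(x',\partial U')>H^{1/4}\quad\text{and}\quad|B|\le H^{\beta/8}.
\]
\end{lemma}

\begin{proof}
Let $\delta=H^{1/4}$ and $U'_\delta=\{x'\in U':\dist(x',\partial U')>\delta\}$. Then $|\overline{U'}\setminus U'_\delta|\le C\delta$.

Fix $|s|\le R$. The function $F(x')=-\psi_{x'}(s)$ is convex on $U'$, and its oscillation is bounded by \eqref{lineformula}. Its Lipschitz constant on $U'_{\delta/2}$ is therefore at most $C/\delta$. If $(y',s)\in K_s$, then
\[
F(\bar x')\ge F(x')+(\bar x'-x')\cdot y'-H\qquad(\bar x'\in U').
\]
Let $r=3\sqrt n\,H/\delta$, which is less than $\delta/2$ for small $H$. Suppose that $x'\in U'_\delta$ and $\diam K_s>\delta$. Then $K_s$ has width at least $\delta/\sqrt n$ in some coordinate direction $e_i$, and so
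\[
F(x'+re_i)+F(x'-re_i)-2F(x')\ge r\delta/\sqrt n-2H=H.
\]
For each $i$ the left side is nonnegative. Integrating along lines parallel to $e_i$ shows that its integral over $U'_\delta$ is at most $Cr^2/\delta$. Thus
\[
|\{x'\in U'_\delta:\diam K_s>\delta\}|\le\frac{Cr^2}{\delta H}\le CH^{1/4}.
\]

Suppose instead that $s\in B$ and $\diam K_s\le\delta$. A minimizer $y$ of $w$ on $\{y_n=s\}$ then satisfies $\dist(y,\partial G)\le\delta$ and $\Phi(y)=(x',s)$. By \eqref{philayer} and Fubini's theorem,
\[
\int_{U'_\delta}|B|\,dx'\le CH^{1/4}+C\delta^\beta\le CH^{\beta/4}.
\]
Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Comparison of intervals}

For a compact interval $J$, let $L_J$ be the affine function which agrees with $\psi$ at the endpoints. Define the \emph{depth} of $J$ by
\[
d(J)=\max_J(L_J-\psi).
\]
The depth is monotone under inclusion. We write $J^{\mathrm m}$ for the middle third of $J$. The next lemma is the only place in this section where \eqref{equation} is used.

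\begin{lemma}\label{comparison}
If $I\subset J$ are compact intervals and $d(J)\le H$, then
\[
d(I)^n\,|J|\,|A\cap J^{\mathrm m}|\le C\,d(J)^n\,|I|\,|(A\cup B)\cap I|,
\]
with $C$ universal.
\end{lemma}

\begin{proof}
We may assume that $d(I)>0$. The set $S_J=\{y:w(y)<L_J(y_n)\}$ is bounded, open and convex. It projects onto the interior of $J$, and the minimum of $w-L_J$ on it is $-d(J)$. Since $d(J)\le H$, its slice at height $s$ is contained in $K_s$. Define $S_I$ in the same way, and note that $S_I\subset S_J$. Put $\mathcal A=|S_J|/|J|$.

By \eqref{slicearea}, all slices of $S_I$ have area at most $n\mathcal A$. Only those with $s\in A\cup B$ can meet $G$. Thus \eqref{equation} and \eqref{alexandrov} give
\[
d(I)^n\le C|S_I|\,\mu_v(S_I)\le C\mathcal A^2\,|I|\,|(A\cup B)\cap I|.
\]

The projection of the dilated set $S_J'$ omits at most $|J|/4$ at each end of $J$. So every $s\in J^{\mathrm m}$ is at distance at least $|J|/12$ from the ends of this projection. By the Brunn-Minkowski inequality, the slice of $S'_J$ at such $s$ has area at least $c\mathcal A$. It lies in $G$ when $s\in A$. Therefore
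\[
d(J)^n\ge c|S_J|\,\mu_v(S_J')\ge c\mathcal A^2\,|J|\,|A\cap J^{\mathrm m}|.
\]
Eliminating $\mathcal A$ proves the lemma.
\end{proof}

\subsection{The iteration}

For $s\in\R$ and $r,\ell>0$ set
\[
\phi_s(r)=\psi(s+r)+\psi(s-r)-2\psi(s)\quad\text{and}\quad Q(s,\ell)=\ell^{1/2}\,|A\cap[s-\ell,s+\ell]|.
\]
Regarding $\psi''$ as a measure, we have
\begin{equation}\label{second}
\phi_s(r)=\int(r-|\bar s-s|)_+\,d\psi''(\bar s)\quad\text{and}\quad\tfrac12\phi_s(r)\le d([s-r,s+r])\le\phi_s(r).
\end{equation}
The factor $\ell^{1/2}$ in $Q$ allows us to follow mass which accumulates near the end of an interval. It plays a role similar to the weight in Jerison's form of the Alexandrov estimate~\cite{Je96}.

\begin{lemma}\label{step}
There is a universal $K>2$ with the following property. If $\phi_s(3\ell)\le h$ and $0<h\le H/K$, then there are $s',\ell'$ with
\[
\phi_{s'}(3\ell')\le Kh\quad\text{and}\quad Q(s',\ell')\ge3Q(s,\ell)-\ell^{1/2}|B|.
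\]
\end{lemma}

\begin{proof}
Let $m\ge32$ be a universal integer to be fixed below. Put $K=2^{m+1}$, $\eta=24\ell/m$ and $r_i=3\ell+i\eta$. If $\phi_s(r_m)=\phi_s(27\ell)\le2^mh$, we take $(s',\ell')=(s,9\ell)$. Assume from now on that $\phi_s(r_m)>2^mh$.

\smallskip\noindent\emph{Step 1. A short interval of comparable depth.}
Let $i\ge1$ be the first index with $\phi_s(r_i)>2^ih$. Put $h'=2^ih$ and choose $r\in(r_{i-1},r_i)$ with $\phi_s(r)=h'$. The interval $J=[s-r,s+r]$ satisfies
\[
d(J)\le h'\le H\quad\text{and}\quad[s-\ell,s+\ell]\subset J^{\mathrm m}.
\]
Since $\phi_s\ge0$ and $r-r_{i-1}\le\eta$, the chord of $\phi_s$ over $[r-4\eta,r]$ has value at least $3h'/4$ at $r_{i-1}$. But $\phi_s(r_{i-1})\le h'/2$. Hence the depths of the two intervals $s\pm[r-4\eta,r]$ add up to at least $h'/4$. One of them, which we call $I$, satisfies
\[
I\subset J,\qquad|I|=96\ell/m,\qquad d(I)\ge h'/8.
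\]

\smallskip\noindent\emph{Step 2. Recentering.}
For $k\ge0$ let $\ell_k=(3/4)^k|I|/6$. Let $I_k^\pm$ be the two intervals of length $2\ell_k$ whose centers lie in $I$ at distance $3\ell_k$ from an endpoint of $I$. Their concentric triples are contained in $I$. Their middle halves cover the interior of $I$, and on the middle half of $I_k^\pm$ the distance to $\partial I$ is at most $7\ell_k/2$. By \eqref{second},
\[
d(I)\le\int_I\dist(\bar s,\partial I)\,d\psi''(\bar s)\le14\sum_{k,\pm}d(I_k^\pm).
\]
Since $\sum_k(\ell_k/|I|)^{1/(2n)}\le C_n$, one of these intervals, say $I'=[s'-\ell',s'+\ell']$, satisfies
\[
d(I')\ge c\,(\ell'/|I|)^{1/(2n)}h'.
\]
Apply Lemma~\ref{comparison} to $I'\subset J$. Using $d(J)\le h'$ and $|J|\ge\ell$, we obtain
\[
\ell'\,|(A\cup B)\cap I'|\ge c\,(\ell'/|I|)^{1/2}\,\ell\,|A\cap[s-\ell,s+\ell]|.
\]
Dividing by $(\ell')^{1/2}$ and inserting the value of $|I|$ gives
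\[
(\ell')^{1/2}\,|(A\cup B)\cap I'|\ge c\sqrt m\,Q(s,\ell),
\]
where $c$ is universal and independent of $m$. Fix $m$ with $c\sqrt m\ge3$. Since $\ell'\le\ell$, the required bound for $Q(s',\ell')$ follows. Finally, the triple of $I'$ lies in $J$, so $\phi_{s'}(3\ell')\le2d(J)\le Kh$.
\end{proof}

\begin{proposition}\label{modulus}
There is a universal $\gamma\in(0,1)$ such that, for small $H$, for $x'\in\overline{U'}\setminus X_H$ and for $0<h\le H$,
\[
\phi_s(3\ell)\le h\quad\Longrightarrow\quad Q(s,\ell)\le C\bigl((h/H)^\gamma+H^{\beta/8}\bigr).
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{bounded}
Q(s,\ell)>0\ \text{ and }\ \phi_s(3\ell)\le H\quad\Longrightarrow\quad\ell\le2R.
\end{equation}
By \eqref{lineformula}, the measure $\psi''$ is supported in $[-R,R]$. Its mass is the length of the chord of $U$ over $x'$. This length is a concave function of $x'$, so it is at least $c\dist(x',\partial U')\ge cH^{1/4}$. If $Q(s,\ell)>0$, then $|s|\le R+\ell$. For $\ell>2R$, \eqref{second} would give $\phi_s(3\ell)\ge cH^{1/4}>H$. This proves \eqref{bounded}.

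If $Q(s,\ell)\le(2R)^{1/2}|B|$, the conclusion follows from Lemma~\ref{exceptional}. Otherwise, let $N\ge0$ be the integer with $K^Nh\le H<K^{N+1}h$, and apply Lemma~\ref{step} $N$ times. By \eqref{bounded}, each application at least doubles $Q$. By \eqref{bounded} again, the final value is at most $C$. Thus $Q(s,\ell)\le C2^{-N}$, which is the assertion with $\gamma=1/\log_2K$.
\end{proof}

\section{Summation over sections}\label{summation}

For $y\in G$ define the maximal height
\[
\bar h(y)=\sup\{h>0:S_h(y)\subset G\}.
\]
It is positive by strict convexity. It is bounded above because $v$ is Lipschitz and $G$ is bounded. Let
\[
G_h=\{y\in G:h<\bar h(y)\le2h\}.
\]
We estimate a disjoint family of sections by comparing it with a finite measure on the graph of $Dv$. Comparisons of this kind, with weighted measures, are used in \cite[Sections~4 and~6]{CLLLW}. The measure used here is $E\mapsto|\Phi(E)|$.

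\begin{proposition}\label{packing}
Let $\kappa=\min\{\gamma/4,\beta/32\}$. Suppose that $y_j\in G_h$ and that the sections $S_{\sigma^2h}(y_j)$ are pairwise disjoint. Then the diameters $a_j=\diam S_h(y_j)$ satisfy
\[
\sum_jh^{n/2-1}a_j^2\le Ch^{\kappa\beta}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{interior}(i) there are at most $Ch^{-n/2}$ sections, so we may assume that $h$ is small. Each $S_h(y_j)$ has width at least $a_j/\sqrt n$ in some coordinate direction. After splitting the family into $n$ parts and permuting the coordinates, we may assume that this direction is $e_n$. Write $S_j=S_{\sigma^2h}(y_j)$.

\smallskip\noindent\emph{Step 1. The mass of a section.}
Let $b$ be the width of $S_j$ in the direction $e_n$. By \eqref{dilation}, $b\ge ca_j$, and the projection of $S_{\sigma^2h/2}(y_j)$ has length at least $b/2$. Fix $s$ in this projection. On the slice $S_j\cap\{y_n=s\}$, the function $v$ agrees with an affine function on the relative boundary and lies at least $\sigma^2h/2$ below it at some point. By \eqref{alexandrov} in dimension $n-1$ and \eqref{slicearea}, the image of this slice under $D'v$ has measure at least $ch^{n-1}b/|S_j|$. Integrating in $s$ gives
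\begin{equation}\label{phimass}
|\Phi(S_j)|\ge c\,\frac{h^{n-1}b^2}{|S_j|}\ge ch^{n/2-1}a_j^2.
\end{equation}
If $\Phi(y)=\Phi(\bar y)$, then $v$ is affine on the segment $[y,\bar y]$. Hence $\Phi$ is injective on $G$, and the sets $\Phi(S_j)$ are disjoint.

\smallskip\noindent\emph{Step 2. Short sections.}
Suppose that $a_j\le h^\kappa$. Since $S_{3h}(y_j)\not\subset G$, \eqref{dilation} gives $\dist(y_j,\partial G)\le3a_j$. Thus $S_j$ lies within distance $4h^\kappa$ of $\partial G$. By \eqref{philayer}, the corresponding sets $\Phi(S_j)$ have total volume at most $Ch^{\kappa\beta}$.

\smallskip\noindent\emph{Step 3. Long sections.}
Suppose that $a_j>h^\kappa$, and take $H=h^{1/2}$. We claim that
\begin{equation}\label{long}
\Phi(S_j)\subset X_H\times[-R,R].
\end{equation}
Let $y\in S_j$ and $(x',s)=\Phi(y)$, and assume that $x'\notin X_H$. By Lemma~\ref{interior}(i), there is a vector $\zeta$ such that
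\[
y\pm\zeta\in S_h(y_j)\quad\text{and}\quad\zeta_n=3\ell,\qquad\text{where }\ell=ch^\kappa.
\]
In particular $v(y+\zeta)+v(y-\zeta)-2v(y)\le2h$, and hence
\[
0\le w(y+t\zeta)-w(y)-3t\ell\,v_n(y)\le2h\qquad(|t|\le1).
\]
Since $D'w(y)=0$, convexity also gives $\psi(s)=w(y)$ and $\psi(s+3t\ell)\ge w(y)+3t\ell\,v_n(y)$. It follows that
\[
\phi_s(3\ell)\le2h\quad\text{and}\quad y+t\zeta\in K_{s+3t\ell}\cap G\quad(|t|\le1),
\]
where we used $2h\le H$. Therefore $[s-\ell,s+\ell]\subset A\cup B$. Lemma~\ref{exceptional} and Proposition~\ref{modulus} now yield
\[
ch^{3\kappa/2}\le2\ell^{3/2}\le Q(s,\ell)+\ell^{1/2}|B|\le C\bigl(h^{\gamma/2}+h^{\beta/16}\bigr)\le Ch^{2\kappa}.
\]
This is false for small $h$, which proves \eqref{long}.

By Lemma~\ref{exceptional}, the images of the long sections have total volume at most $Ch^{\beta/16}\le Ch^{\kappa\beta}$. Together with Step~2 and \eqref{phimass}, this proves the proposition.
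\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
Let $\eps=\min\{\eps_0,\kappa\beta/2\}$. For each dyadic $h$, choose a maximal family of points $y_j\in G_h$ for which the sections $S_{\sigma^2h}(y_j)$ are disjoint. By Lemma~\ref{interior}(ii), the sections $S_{\sigma h}(y_j)$ cover $G_h$. Since $a_j\le2R$, Lemma~\ref{interior}(iii) and Proposition~\ref{packing} give
\[
\int_{Dv(G_h)}|\nabla^2u|^{1+\eps}\,dx\le Ch^{-\eps}\sum_jh^{n/2-1}a_j^2\le Ch^{\kappa\beta/2}.
\]
The sets $G_h$ cover $G$ and are empty for large $h$. Moreover $U\subset Dv(\R^n)$, and $|Dv(\R^n\setminus G)|=0$ by \eqref{equation}. Summing over dyadic $h$ shows that $\nabla^2u\in L^{1+\eps}(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{localization}, Proposition~\ref{criterion} applies in a ball around each point of $\Omega$, and in $\Omega$ itself when $\Omega$ is convex. In every case $\beta=\alpha^2$ depends only on $n,\lambda/\Lambda,\vartheta$. The same is then true of $\eps$.
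\end{proof}

\begin{thebibliography}{99}

\bibitem{AA99} G.~Alberti and L.~Ambrosio, \emph{A geometrical approach to monotone functions in $\R^n$}, Math. Z. 230 (1999), 259--316.

\bibitem{AC16} E.~Andriyanova and S.~Chen, \emph{Boundary $C^{1,\alpha}$ regularity of potential functions in optimal transportation with quadratic cost}, Anal. PDE 9 (2016), 1483--1496.

\bibitem{B91} Y.~Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991), 375--417.

\bibitem{C91} L.~A.~Caffarelli, \emph{Some regularity properties of solutions of Monge Amp\`ere equation}, Comm. Pure Appl. Math. 44 (1991), 965--969.

\bibitem{C92} L.~A.~Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. 5 (1992), 99--104.

\bibitem{C00} L.~A.~Caffarelli, \emph{Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. 214 (2000), 547--563.

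\bibitem{CG96} L.~A.~Caffarelli and C.~E.~Guti\'errez, \emph{Real analysis related to the Monge-Amp\`ere equation}, Trans. Amer. Math. Soc. 348 (1996), 1075--1092.

\bibitem{CF17} S.~Chen and A.~Figalli, \emph{Partial $W^{2,p}$ regularity for optimal transport maps}, J. Funct. Anal. 272 (2017), 4588--4605.

\bibitem{CLLLW} S.~Chen, Q.-R.~Li, Y.~Li, J.~Liu and X.~Wu, \emph{Hausdorff dimension of the singular set in optimal transport}, arXiv:2610.28228.

\bibitem{CL} S.~Chen and J.~Liu, \emph{Regularity of singular set in optimal transportation}, arXiv:2210.13841.

\bibitem{CLW} S.~Chen, J.~Liu and X.-J.~Wang, \emph{Global regularity of optimal mappings in non-convex domains}, arXiv:1901.10215.

\bibitem{DPF13} G.~De Philippis and A.~Figalli, \emph{$W^{2,1}$ regularity for solutions of the Monge-Amp\`ere equation}, Invent. Math. 192 (2013), 55--69.

\bibitem{DFS13} G.~De Philippis, A.~Figalli and O.~Savin, \emph{A note on interior $W^{2,1+\eps}$ estimates for the Monge-Amp\`ere equation}, Math. Ann. 357 (2013), 11--22.

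\bibitem{F10} A.~Figalli, \emph{Regularity properties of optimal maps between nonconvex domains in the plane}, Comm. Partial Differential Equations 35 (2010), 465--479.

\bibitem{F17} A.~Figalli, \emph{The Monge-Amp\`ere equation and its applications}, European Mathematical Society, Z\"urich, 2017.

\bibitem{FJ} A.~Figalli and Y.~Jhaveri, \emph{Regularity properties of monotone measure-preserving maps}, arXiv:2305.09001.

\bibitem{FK10} A.~Figalli and Y.-H.~Kim, \emph{Partial regularity of Brenier solutions of the Monge-Amp\`ere equation}, Discrete Contin. Dyn. Syst. 28 (2010), 559--565.

\bibitem{HL} S.~Hu and Y.~Li, \emph{Global $W^{2,1+\epsilon}$ regularity for potentials of optimal transport of non-convex planar domains}, arXiv:2601.16707.

\bibitem{J88} R.~Jensen, \emph{The maximum principle for viscosity solutions of fully nonlinear second order partial differential equations}, Arch. Rational Mech. Anal. 101 (1988), 1--27.

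\bibitem{Je96} D.~Jerison, \emph{A Minkowski problem for electrostatic capacity}, Acta Math. 176 (1996), 1--47.

\bibitem{Mc97} R.~J.~McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

\bibitem{Mo15} C.~Mooney, \emph{Partial regularity for singular solutions to the Monge-Amp\`ere equation}, Comm. Pure Appl. Math. 68 (2015), 1066--1084.

\bibitem{MR} C.~Mooney and A.~Rakshit, \emph{Sobolev regularity for optimal transport maps of non-convex planar domains}, arXiv:2306.08139.

\bibitem{M65} J.-J.~Moreau, \emph{Proximit\'e et dualit\'e dans un espace hilbertien}, Bull. Soc. Math. France 93 (1965), 273--299.

\bibitem{SY} O.~Savin and H.~Yu, \emph{Global $W^{2,1+\eps}$ estimates for Monge-Amp\`ere equation with natural boundary condition}, arXiv:1811.12531.

\bibitem{S13} T.~Schmidt, \emph{$W^{2,1+\eps}$ estimates for the Monge-Amp\`ere equation}, Adv. Math. 240 (2013), 672--689.

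\bibitem{W95} X.-J.~Wang, \emph{Some counterexamples to the regularity of Monge-Amp\`ere equations}, Proc. Amer. Math. Soc. 123 (1995), 841--845.

\end{thebibliography}

\end{document}
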